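\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf{e}}}
\newcommand{\convdis}{\xrightarrow{\,d\,}}

\begin{document}
\title{Graph limits of random graphs of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every block-stable class of graphs that has bounded rank-width (equivalently, bounded clique-width) and is definable in counting monadic second-order logic is subcritical, both as a labelled and as an unlabelled class. This gives the counting exponent $-5/2$, the Brownian tree as scaling limit, and a Benjamini--Schramm limit. The result applies to the graphs of rank-width at most $k$, for every $k\ge1$. It also shows that a block-stable class closed under vertex-minors is subcritical if and only if it omits a circle graph.
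\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{cut-rank} of a set $S$ of vertices of a graph $G$ is the rank over $\F$ of the submatrix of the adjacency matrix with rows $S$ and columns $V(G)\setminus S$. The graph has \emph{rank-width} at most $k$ if its vertices can be arranged as the leaves of a tree of maximum degree at most three, such that each edge of the tree divides them into two sets of cut-rank at most $k$. This parameter, due to Oum and Seymour~\cite{OS}, measures how tree-like a graph is without requiring it to be sparse. Subgraphs of $k$-trees have rank-width at most $k+1$ \cite{Oum08b}, while complete graphs and cographs have rank-width at most one. A class has bounded rank-width if and only if it has bounded clique-width~\cite{OS}.

Many classes of tree-like graphs follow a common pattern. They have about $c\,n^{-5/2}\gamma^n$ members with $n$ vertices (times $n!$ in the labelled case), and a large random member resembles Aldous' Brownian tree~\cite{Al}. For unlabelled $k$-trees the count is due to Drmota and Jin~\cite{DJ}, and the limit theorems to Jin and Stufler~\cite{JS}. The pattern also holds for labelled chordal graphs of bounded tree-width~\cite{CDNR,CS}, and for all block-stable classes that satisfy an analytic condition called subcriticality~\cite{DFKKR,PSW,SENR,Sblock}. For concrete classes, such as outerplanar or series-parallel graphs, this condition was checked from an explicit unambiguous decomposition.

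The graphs of rank-width at most one are the distance-hereditary graphs~\cite{Oum05}, and they have such a decomposition. They were enumerated by Chauve, Fusy and Lumbroso~\cite{CFL}, and the labelled scaling limit was found by Bassino, Bouvel, F\'eray, Gerin and Pierrot~\cite{BBFGP}. For rank-width at most $k$ with $k\ge2$ we know of no asymptotic formula and no limit theorem. The difficulty is that a graph may have very many decompositions of small width, so that counting decompositions does not count graphs. Even for bounded tree-width, exact counting of labelled graphs was addressed only recently~\cite{Zou}.

In this paper we derive subcriticality from structural hypotheses, without computing a generating series. A class $\cG$ is \emph{block-stable} if it contains $K_1$ and $K_2$, and a graph lies in $\cG$ precisely when all its blocks do. We call $\cG$ \emph{admissible} if it is block-stable, has bounded rank-width, and is \emph{finite-state}. The last property is recalled in Section~\ref{sec:pieces}. It holds for every class definable in counting monadic second-order logic (CMSO), where one may quantify over vertices and sets of vertices and may count modulo fixed integers.

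\begin{theorem}\label{te:main}
Every admissible class is subcritical, both in the labelled and in the unlabelled sense.
\end{theorem}

The two notions of subcriticality are stated in Section~\ref{sec:sub}. The next three theorems follow from Theorem~\ref{te:main} and the known results quoted there. Fix an admissible class $\cG$. Let $\sU_n$ be uniform among its unlabelled connected graphs with $n$ vertices, and let $\sL_n$ be uniform among the labelled ones. The first application identifies the Brownian tree $(\CRT,d_{\CRT},\mu_{\CRT})$ as their scaling limit.

\begin{theorem}\label{te:scaling}
Let $\mu_n$ be the uniform measure on the vertices of $\sU_n$. There are constants $\kappa,\kappa'>0$ such that
\[
(\sU_n,\kappa n^{-1/2}d_{\sU_n},\mu_n)\convdis(\CRT,d_{\CRT},\mu_{\CRT})
\quad\text{and}\quad
(\sL_n,\kappa' n^{-1/2}d_{\sL_n})\convdis(\CRT,d_{\CRT}),
\]
in the Gromov--Hausdorff--Prokhorov and the Gromov--Hausdorff sense, respectively. There are $C,c>0$ such that, for all $n\ge 1$ and $r\ge0$, each of the two graphs has diameter at least $r$ with probability at most $C\exp(-cr^2/n)$.
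\end{theorem}

The second application concerns the vicinity of a typical vertex.

\begin{theorem}\label{te:local}
Each of $\sU_n$ and $\sL_n$ converges in the Benjamini--Schramm sense to a locally finite infinite random rooted graph.
\end{theorem}

Thus a typical member of $\cG$ is locally sparse, even if $\cG$ contains all complete graphs. The third application is enumerative.

\begin{theorem}\label{te:count}
There are constants $\alpha,\alpha',\gamma,\gamma'>0$ such that the numbers $u_n$ and $\ell_n$ of unlabelled and labelled connected graphs in $\cG$ with $n$ vertices satisfy
\[
u_n\sim\alpha\, n^{-5/2}\gamma^n\qquad\text{and}\qquad \ell_n\sim\alpha' n^{-5/2}(\gamma')^n\,n!.
\]
\end{theorem}

For every $k\ge1$ the class of all graphs of rank-width at most $k$ is admissible (Example~\ref{ex:rw}). So are its bipartite, $q$-colourable ($q\ge2$), chordal and perfect subclasses, and the subclasses obtained by forbidding finitely many $2$-connected induced subgraphs.

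For classes closed under vertex-minors we obtain a complete characterization. A \emph{local complementation} replaces the subgraph induced on the neighbours of a vertex by its complement. A \emph{vertex-minor} is obtained by local complementations and vertex deletions. A \emph{circle graph} is an intersection graph of chords of a circle.

\begin{theorem}\label{te:vm}
For a block-stable class $\cG$ that is closed under vertex-minors, the following are equivalent.
\begin{enumerate}
\item Some circle graph does not belong to $\cG$.
\item $\cG$ has bounded rank-width.
\item $\cG$ is subcritical in the labelled sense.
\item $\cG$ is subcritical in the unlabelled sense.
\end{enumerate}
If they hold, then $\cG$ is admissible.
\end{theorem}

The equivalence of (1) and (2) is the grid theorem of Geelen, Kwon, McCarty and Wollan~\cite{GKMW}. Theorem~\ref{te:vm} is the vertex-minor counterpart of a conjecture of Noy~\cite{Noy}, that an addable minor-closed class is subcritical exactly when it excludes a planar graph. For ordinary minors the ``only if'' direction is false~\cite{GW18}. The ``if'' direction is a sparse special case of Theorem~\ref{te:main}, since such a class has bounded tree-width and is defined by finitely many $2$-connected excluded minors. In particular, our results cover the subgraphs of $k$-trees. They do not contain the results of~\cite{JS} for $k\ge2$, as $k$-trees themselves do not form a block-stable class.

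The core of the proof is Theorem~\ref{te:key}, which needs no block-stability. Its labelled case says that if the exponential generating series $B$ of a finite-state class of bounded rank-width has finite radius of convergence $R$, then $B''(R)=\infty$. We cut a large graph into two large pieces and replace either piece by an equivalent one of bounded size. To recover the cut we must then find the replacement inside the new graph, and we can afford to mark only \emph{one} vertex for this purpose. A cut of small rank has no small separator whose vertices could be tied together. The main new step, in Section~\ref{sec:anchor}, is to find a balanced cut for which one marked vertex suffices nevertheless.

Several ingredients are classical. Balanced cuts were used by Madras~\cite{Ma} to bound counting exponents of lattice animals. Deducing exponential decay from a finite susceptibility goes back to Hammersley~\cite{Ha}. Replacing a piece by a small equivalent one is the Myhill--Nerode technique, see~\cite{CE,GH}. The definition of a core in Section~\ref{sec:anchor} was suggested by the orthogonality relations in Bouchet's isotropic systems~\cite{Bo}.

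\section*{Notation}
Graphs are finite and simple, and classes are closed under isomorphism. We often identify a graph $G$ with its vertex set and write $|G|$ for its number of vertices. A vertex is identified with its unit vector in $\F^G$, and $\F^S$ denotes the span of $S\subset G$. For $a,b\in\F^G$ we put $[a,b]_G=a^{\mathsf T}M_Gb$, where $M_G$ is the adjacency matrix. The standard bilinear form on $\F^d$ is $\langle\cdot,\cdot\rangle$. Power series with non-negative coefficients are evaluated in $[0,\infty]$. The letter $C$ denotes a positive constant that may change from line to line.

\section{Pieces and blocks}

\subsection{Gluing along a cut}\label{sec:pieces}

A \emph{$d$-piece} is a graph $X$ together with a map $\lambda_X\colon X\to\F^d$. We call $\lambda_X(x)$ the \emph{port} of $x$, and extend $\lambda_X$ linearly to $\F^X$. The piece is \emph{full} if its ports span $\F^d$. For two $d$-pieces, the graph $X\oplus Y$ is their disjoint union together with all edges $xy$, $x\in X$, $y\in Y$, for which $\langle\lambda_X(x),\lambda_Y(y)\rangle=1$. A matrix of rank $d$ factors through $\F^d$, so every cut of rank $d$ presents a graph as $X\oplus Y$ with full $d$-pieces $X$ and $Y$.

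Given a class $\cB$, two $d$-pieces are \emph{equivalent}, written $X\equiv X'$, if
\[
X\oplus Y\in\cB\iff X'\oplus Y\in\cB\qquad\text{for all $d$-pieces $Y$.}
\]
The class is \emph{finite-state} if there are finitely many equivalence classes for each $d$. The intersection of two finite-state classes is finite-state.

Every CMSO-definable class is finite-state. Indeed, $X\oplus Y$ arises from a disjoint union by a quantifier-free redefinition of adjacency. By the composition theorem for CMSO \cite[Ch.~5]{CE}, the truth of a fixed sentence in $X\oplus Y$ therefore depends only on the truth of finitely many sentences in $X$ and in $Y$.

\begin{example}\label{ex:rw}
Let $k\ge1$. The graphs of rank-width at most $k$ are characterized by finitely many excluded vertex-minors~\cite{Oum05}, and containing a fixed vertex-minor is expressible in CMSO~\cite{CO}. So this class is finite-state.

It is closed under induced subgraphs and disjoint unions. Suppose $G$ is the union of two members $G_1,G_2$ that share exactly one vertex $v$. Take trees of width at most $k$ for $G_1$ and $G_2$, identify their leaves $v$, and attach a new leaf $v$ to the resulting node. Each old edge cuts off a subset of some $G_i\setminus\{v\}$, and this set has the same cut-rank in $G$ as in $G_i$. The new edge has width at most one. Hence the class is block-stable, and so admissible.
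\end{example}

We also need the standard fact that there are at most $C_k^{\,n}$ unlabelled graphs of rank-width at most $k$ with $n$ vertices. To see it, root a tree of width at most $k$. Make the vertices below each node into a $k$-piece, by taking as ports the coordinates of the rows of the cut matrix in a basis of its row space. The piece at a node is determined by the pieces at its two children and three $k\times k$ matrices: one for the edges between the children, and two for the new ports. So the graph is described by a binary tree with $O(k^2)$ bits at each node.

\subsection{Generating functions}

Let $\cG$ be block-stable, and let $\cB$ consist of $K_2$ and the $2$-connected members of $\cG$. If $\cG$ is admissible, then $\cB$ is finite-state, because being $2$-connected or $K_2$ is CMSO-definable.

Let $B(z)$ be the exponential generating series of $\cB$, and $L(z)=\sum_n n\ell_nz^n/n!$ that of the rooted connected graphs in $\cG$. Let $A(z)$ be the ordinary generating series of the unlabelled rooted connected graphs in $\cG$. We write $Z_{\cB}(s_1,s_2,\ldots)$ for the cycle index sum of $\cB$. Its first two derivatives in $s_1$ are the cycle index sums $Z_{\cB'}$ and $Z_{\cB''}$ of blocks with one and with two distinguished vertices, which do not count towards the size. The block decomposition gives~\cite{BLL,DFKKR}
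\begin{align}
L(z)&=z\exp\bigl(B'(L(z))\bigr),\label{eq:L}\\
A(z)&=z\exp\Bigl(\sum_{i\ge1}\frac{D(z^i)}{i}\Bigr),\qquad D(z):=Z_{\cB'}\bigl(A(z),A(z^2),\ldots\bigr).\label{eq:A}
\end{align}

Let $\sigma$ and $\rho$ be the radii of convergence of $L$ and $A$. As $\cG$ contains all trees, $\sigma<\infty$ and $\rho<1$. As $K_2\in\cB$, we have $L(z)\ge z\exp(L(z))$ and $A(z)\ge z\exp(A(z))$ inside the respective intervals of convergence. Hence $L(\sigma)$ and $A(\rho)$ are finite. If $\cG$ has bounded rank-width, then $\sigma,\rho>0$ by the exponential bound above.

\section{Subcritical classes}\label{sec:sub}

A block-stable class is \emph{subcritical in the labelled sense} if $\sigma>0$ and $L(\sigma)$ is smaller than the radius of convergence of $B$.

\begin{lemma}[\cite{DFKKR,PSW,GW15,Stree}]\label{le:lab}
If a block-stable class is subcritical in the labelled sense, then the statements about $\sL_n$ and $\ell_n$ in Theorems~\ref{te:scaling}--\ref{te:count} hold for it, with $\gamma'=1/\sigma$.
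\end{lemma}

Here the enumeration is from~\cite{DFKKR}, the scaling limit and the tail bound are from~\cite{PSW}, and the local limit is from~\cite{GW15,Stree}.

A block-stable class is \emph{subcritical in the unlabelled sense} if $\rho>0$ and there is an $\epsilon>0$ such that, with $\rho_1=\rho+\epsilon$,
\begin{align}
Z_{\cB'}\bigl(A(\rho)+\epsilon,A(\rho_1^2),A(\rho_1^3),\ldots\bigr)+\sum_{i\ge2}\frac{D(\rho_1^i)}{i}&<\infty,\label{eq:U1}\\
Z_{\cB}\bigl(0,A(\rho_1^2),A(\rho_1^3),\ldots\bigr)&<\infty.\label{eq:U2}
\end{align}

\begin{lemma}[\cite{DFKKR,SENR,Sblock}]\label{le:unl}
If a block-stable class is subcritical in the unlabelled sense, then the statements about $\sU_n$ and $u_n$ in Theorems~\ref{te:scaling}--\ref{te:count} hold for it, with $\gamma=1/\rho$.
\end{lemma}

The enumeration is from~\cite{DFKKR}. The limit theorems and the tail bound were proved for rooted graphs in~\cite{SENR} and for unrooted graphs in~\cite{Sblock}, where one takes the indicator of $\cB$ as block weight. No periodicity occurs in either lemma, since $K_2\in\cB$.

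\section{A decomposition into anchored pieces}\label{sec:anchor}

\subsection{Cores and anchors}

Let $Y$ be a $d$-piece with port map $\lambda$. For $S\subset Y$ let $\Lambda(S)=\lambda(\F^S)$ be the span of the ports in $S$. A set $K\subset Y$ with complement $P=Y\setminus K$ is a \emph{core} if the following hold for all $a\in\F^K$ and $b\in\F^P$.
\begin{enumerate}
\item[(C1)] If $\lambda(a)=0$, then $[a,b]_Y=0$.
\item[(C2)] If $\lambda(a)\in\Lambda(P)$ and $\lambda(b)=0$, then $[a,b]_Y=0$.
\end{enumerate}
A vertex $v\in Y$ is an \emph{anchor} if every core $K$ containing $v$ satisfies $\Lambda(K)=\F^d$. A piece is \emph{anchored} if it has an anchor. Anchored pieces are full, because $Y$ itself is a core. If $d=0$, every vertex is an anchor.

For example, cut a long cycle into two arcs. Each arc is anchored. A side that consists of two long arcs far from each other is not anchored, since each of the two arcs is a core. In that case one arc alone defines a cut of smaller rank. The next lemma shows that this is a general phenomenon.

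\begin{lemma}\label{le:cover}
Let $G=X\oplus Y$ for $d$-pieces $X$ and $Y$, and suppose that $Y$ has no anchor. Then $Y$ is the union of at most $2^{3d^2}$ sets, each of cut-rank less than $d$ in $G$.
\end{lemma}

\begin{proof}
By assumption, $Y$ is covered by the cores $K$ with $\Lambda(K)\ne\F^d$. Let $K$ be such a core, let $P=Y\setminus K$, and put $U=\Lambda(K)\cap\Lambda(P)$. By (C1) and (C2) there is a unique bilinear form $\theta$ on $U\times\Lambda(P)$ such that
\[
[a,b]_Y=\theta(\lambda(a),\lambda(b))\qquad\text{for all $a\in\F^K$ with $\lambda(a)\in U$ and all $b\in\F^P$.}
\]
We call $(\Lambda(K),\Lambda(P),\theta)$ the \emph{type} of $K$. There are at most $2^{3d^2}$ types. Fix a type $(\Lambda,\Pi,\theta)$ that occurs, and let $K^*$ be the union of all cores of this type. It suffices to show that $K^*$ has cut-rank at most $\dim\Lambda<d$.

Let $p\in Y\setminus K^*$. For each core $K$ of the given type, (C1) provides a linear functional $f_K$ on $\Lambda$ with $[y,p]_Y=f_K(\lambda(y))$ for all $y\in K$. We claim that $f_K$ does not depend on $K$. On $U=\Lambda\cap\Pi$ it equals $\theta(\cdot,\lambda(p))$. The set $E=\{y\in Y:\lambda(y)\notin\Pi\}$ is contained in every core of the given type, so $f_K(\lambda(y))=[y,p]_Y$ for all $y\in E$. Each vertex of $K$ either lies in $E$ or has its port in $U$. Hence $U$ and $\lambda(E)$ together span $\Lambda$, and the claim follows.

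Thus the column of $p$ in the cut matrix of $K^*$ has the form $(f(\lambda(y)))_{y\in K^*}$ for a linear functional $f$ on $\Lambda$. The same holds for the column of any vertex of $X$, by the definition of $\oplus$. These columns span a space of dimension at most $\dim\Lambda$.
\end{proof}

\begin{lemma}\label{le:cut}
Put $\delta=2^{-3k^3}/6$. Every graph $G$ of rank-width at most $k$ with at least two vertices can be written as $X\oplus Y$, where $X$ and $Y$ are anchored $d$-pieces for some $d\le k$ and $|X|,|Y|\ge2\delta|G|$.
\end{lemma}

\begin{proof}
A tree of maximum degree at most three has an edge with at least a third of the leaves on each side. So $G$ has a cut of rank $d\le k$ whose sides have at least $|G|/3$ vertices each. Write it as $X\oplus Y$ with $d$-pieces.

If one side, say $Y$, has no anchor, then Lemma~\ref{le:cover} gives a set $K^*\subset Y$ of cut-rank less than $d$ with $|K^*|\ge2^{-3k^2}|Y|$. Its complement contains $X$. We pass to this new cut and repeat. Each step lowers the rank and divides the size of the smaller side by at most $2^{3k^2}$. At rank zero both sides are anchored, so the procedure stops after at most $k$ steps.
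\end{proof}

\subsection{Locating an anchored piece}

Let $Y$ be a full $d$-piece with port map $\lambda$, and let $H$ be a graph. A \emph{placement} of $Y$ in $H$ is an injection $\phi\colon Y\to H$ that identifies $H$ with $X\oplus Y$, for some $d$-piece $X$ on the vertex set $H\setminus\phi(Y)$. Extending $\phi$ linearly, this means that
\begin{equation}\label{eq:place}
[\phi a,\phi b]_H=[a,b]_Y\quad\text{and}\quad[\phi a,x]_H=\langle\lambda(a),\lambda_X(x)\rangle
\end{equation}
for all $a,b\in\F^Y$ and $x\in X$. Since $Y$ is full, $X$ is determined by $\phi$. We call it the \emph{complement} of $\phi$.

We would like the image of an anchor to determine a placement up to a bounded number of choices. This fails, for instance, in a complete graph, where there are many interchangeable parts. We show that such parts are the only obstacle.

A \emph{petal} is a non-empty graph $P$ with two maps $\lambda_P,\mu_P\colon P\to\F^d$ such that
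\begin{equation}\label{eq:sym}
\langle\lambda_P(p),\mu_P(q)\rangle=\langle\lambda_P(q),\mu_P(p)\rangle\qqu\text{for all }p,q\in P.
\end{equation}
For a $d$-piece $X$, let $X*P$ be the $d$-piece whose graph is $X\oplus(P,\lambda_P)$ and whose ports are $\lambda_X$ on $X$ and $\mu_P$ on $P$. We write $X*P^m$ for the result of applying this operation $m$ times. By~\eqref{eq:sym}, the order in which the $m$ copies are added does not matter.

Let $\bar P$ be $P$ with its two maps exchanged. Then $(X*P)\oplus Z=X\oplus(Z*\bar P)$ for every $d$-piece $Z$. Consequently, for the equivalence defined by any class,
\begin{equation}\label{eq:cong}
X\equiv X'\quad\Longrightarrow\quad X*P\equiv X'*P.
\end{equation}

\begin{lemma}\label{le:locate}
Let $Y$ be a piece with at most $g$ vertices and an anchor $v$, and let $m\ge2$. Consider more than $(g!)^2(m\,g!)^g$ placements of $Y$ in a graph $H$, all sending $v$ to the same vertex. Then there are placements $\phi_0,\ldots,\phi_m$ among them and a petal $P$ on a subset of $Y\setminus\{v\}$ such that the complement of $\phi_0$ has the form $X_0*P^m$. The $m$ copies of $P$ are $\phi_1(P),\ldots,\phi_m(P)$.
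\end{lemma}

\begin{proof}
The sunflower lemma~\cite{ER} states that among more than $g!\,s^g$ sets of the same size at most $g$ there are $s+1$ whose pairwise intersections all coincide. At most $g!$ placements have the same image. So we find $m\,g!+1$ placements with distinct images, any two of which meet in the same set $S$. There are at most $g!$ injections from $S$ to $Y$, so $m+1$ of these placements have the same inverse on $S$. Call them $\phi_0,\ldots,\phi_m$. They agree on a set $K\subset Y$ that contains $v$. The set $P=Y\setminus K$ is non-empty, and $\phi_i(P)$ is disjoint from $\phi_j(Y)$ for $i\ne j$.

We first show that $K$ is a core. Let $a\in\F^K$ and $b\in\F^P$. Then
\[
[a,b]_Y=[\phi_1a,\phi_1b]_H=[\phi_0a,\phi_1b]_H.
\]
If $\lambda(a)=0$, this vanishes by~\eqref{eq:place} for $\phi_0$, because $\phi_1b$ is supported outside $\phi_0(Y)$. This is (C1). Now suppose that $\lambda(b)=0$ and $\lambda(a)=\lambda(c)$ with $c\in\F^P$. Then $[\phi_0(a+c),\phi_1b]_H=0$ by~\eqref{eq:place} for $\phi_0$, and $[\phi_0c,\phi_1b]_H=0$ by~\eqref{eq:place} for $\phi_1$. Adding the two equations gives (C2).

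Since $v$ is an anchor, $\Lambda(K)=\F^d$. Let $X$ be the complement of $\phi_0$, and let $p\in P$ and $i\ge1$. The port $\lambda_X(\phi_ip)$ is determined by the adjacencies between $\phi_ip$ and $\phi_0(K)=\phi_i(K)$. These are the adjacencies between $p$ and $K$ in $Y$. So this port does not depend on $i$, and we denote it by $\mu_P(p)$.

Put $\lambda_P=\lambda|_P$, and choose $\hat p\in\F^K$ with $\lambda(\hat p)=\lambda(p)$. Every $x\in X\setminus\phi_i(P)$ lies outside both $\phi_i(Y)$ and $\phi_0(Y)$. Hence~\eqref{eq:place} gives
\begin{equation}\label{eq:petal}
[\phi_ip,x]_H=[\phi_i\hat p,x]_H=[\phi_0\hat p,x]_H=\langle\lambda_P(p),\lambda_X(x)\rangle .
\end{equation}
Evaluating $[\phi_1p,\phi_2q]_H$ by~\eqref{eq:petal} in both possible ways yields~\eqref{eq:sym}, so $P$ is a petal. Equation~\eqref{eq:petal} then says that $X=X_0*P^m$, where $X_0$ is $X$ with $\phi_1(P),\ldots,\phi_m(P)$ removed.
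\end{proof}

\section{Analysis of the rooted sums}

\subsection{Weights}

We treat the labelled and the unlabelled case together. An \emph{object} is a graph or a piece with an ordered list of at most two distinct root vertices, in which each non-root vertex has a colour. Its \emph{size} is the number of non-root vertices. Isomorphisms preserve roots, colours and ports. We weight isomorphism classes of objects in one of two ways.
\begin{enumerate}
\item[(L)] There is a single colour, called \emph{plain}, with weight $w>0$. An object $O$ of size $n$ has weight $w^n/|\mathrm{Aut}(O)|$.
\item[(U)] There are countably many colours, with positive weights of finite sum. One of them is called \emph{plain} and has weight $w<1$. The weight of an object is the product of the weights of the colours of its non-root vertices.
\end{enumerate}
In case (L), the total weight of a family of objects of size $n$ is $w^n/n!$ times the number of its labelled members.

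Two elementary rules hold in both cases. First, if each member of a family can be obtained by gluing members of two other families with $\oplus$, then its total weight is at most the product of their total weights. Second, if we equip objects with an extra structure that can be chosen in at most $C$ ways, then the total weight grows by a factor of at most $C$. In case (L) both rules follow by counting labelled objects, and in case (U) by counting isomorphism classes.

\begin{theorem}\label{te:key}
Let $\cB$ be any finite-state class of bounded rank-width, and fix weights as in \textup{(L)} or \textup{(U)}. Let $b_n$ and $c_n$ be the total weights of the objects of size $n$ that are graphs in $\cB$ with one root and with two roots, respectively. If $\sum_nc_n<\infty$, then $\sum_nb_nt^n<\infty$ for some $t>1$.
\end{theorem}

We prove this in the next two subsections. Let $k$ bound the rank-width in $\cB$. Let $\cX$ be the family of all $d$-pieces $X$, $0\le d\le k$, such that $X\oplus Y\in\cB$ for some anchored $d$-piece $Y$. It is a union of equivalence classes. Equivalence and membership in $\cX$ take no account of colours or roots. Let $\eta_n$ and $\xi_n$ be the total weights of the objects of size $n$ that are pieces in $\cX$ with no root and with one root, respectively. All of $b_n,c_n,\eta_n,\xi_n$ are finite.

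Apply Lemma~\ref{le:cut} to a graph in $\cB$ with one root and size $n\ge1/\delta$. Both pieces are anchored, so both lie in $\cX$. One of them contains the root, and each has size at least $2\delta(n+1)-1\ge\delta n$. Hence
\begin{equation}\label{eq:split}
b_n\le\sum_{\substack{i+j=n\\ i,j\ge\delta n}}\xi_i\eta_j\qquad\text{for }n\ge1/\delta.
\end{equation}
Turning the second root of a graph into a plain vertex shows that
\begin{equation}\label{eq:unroot}
c_n\le w^{-1}(n+1)\,b_{n+1}.
\end{equation}

\subsection{Capping the pieces}

The next lemma says that the boundary of a piece costs no more than one additional root.

\begin{lemma}\label{le:cap}
There are an integer $g\ge1$ and constants $t_0>1$ and $C$ with the following property. Let $s\in\{0,1,2\}$, $t\in[1,t_0]$ and $\psi(n)=(n+1)^st^n$. Then for all $N\ge0$,
\[
\sum_{n\le N}\psi(n)\eta_n\le C\sum_{n\le N+g}\psi(n)b_n
\qquad\text{and}\qquad
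\sum_{n\le N}\psi(n)\xi_n\le C\sum_{n\le N+g}\psi(n)c_n .
\]
\end{lemma}

\begin{proof}
\emph{Choice of constants.} For each $d\le k$ and each equivalence class of $d$-pieces that contains an anchored piece, choose one such piece and one of its anchors. We call the finitely many chosen pieces \emph{caps}, and let $g$ be their largest number of vertices. For every $X\in\cX$ there is a cap $Y$ with $X\oplus Y\in\cB$.

Let $\mathcal P$ be the finite set of all petals with $d\le k$ and vertex set $\{1,\ldots,j\}$ for some $j\le g$. Let $q$ be the total number of equivalence classes with $d\le k$. By~\eqref{eq:cong}, each $P\in\mathcal P$ induces a map from a set of at most $q$ classes to itself. Hence, for every positive multiple $M$ of $q!$,
\begin{equation}\label{eq:period}
X*P^{2M}\equiv X*P^M.
\end{equation}
In case (L) put $t_0=2$ and $\epsilon_P=w^{M|P|}/M!$. In case (U) choose $t_0>1$ with $t_0w<1$, and put $\epsilon_P=w^{M|P|}$. As $\mathcal P$ does not depend on $M$, we may fix $M$ so large that
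\begin{equation}\label{eq:half}
\sum_{P\in\mathcal P}\epsilon_P\,(M|P|+1)^2\,t_0^{M|P|}\le\frac12 .
\end{equation}

\emph{Removing repeated petals.} Call a coloured piece \emph{lean} if it is not of the form $X_0*P^{2M}$ with $P\in\mathcal P$ and all vertices in the $2M$ copies plain. Let $\eta_n^*$ be the contribution of the lean pieces to $\eta_n$.

By~\eqref{eq:period}, a piece in $\cX$ that is not lean arises from another piece in $\cX$ by adding $M$ plain copies of some $P\in\mathcal P$. Therefore
\begin{equation}\label{eq:renew}
\eta_n\le\eta_n^*+\sum_{P\in\mathcal P}\epsilon_P\,\eta_{n-M|P|},
\end{equation}
where terms with negative index are zero. In case (L) we have used that the copies are unordered: among $n$ labels there are $n!/((n-M|P|)!\,M!)$ sets of $M$ disjoint $|P|$-tuples.

The function $\psi$ is non-decreasing and satisfies $\psi(i+j)\le\psi(i)\psi(j)$. Multiplying~\eqref{eq:renew} by $\psi(n)$, summing over $n\le N$ and using~\eqref{eq:half}, we obtain
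\begin{equation}\label{eq:lean}
\sum_{n\le N}\psi(n)\eta_n\le2\sum_{n\le N}\psi(n)\eta_n^*.
\end{equation}

\emph{Counting lean pieces.} Fix a cap $Y$ with anchor $v$. Given a lean piece $X$ of size $n$ with $H=X\oplus Y\in\cB$, make $v$ the root of $H$ and colour the other vertices of $Y$ plain. This is an object of size $n+|Y|-1$, and $X$ is recovered from it together with the placement of $Y$.

For a given rooted coloured $H$, consider the placements of $Y$ that send $v$ to the root, send all other vertices to plain vertices, and have a lean complement. By Lemma~\ref{le:locate} with $m=2M$, there are at most $(g!)^2(2M\,g!)^g$ of them. So the pieces $X$ under consideration have total weight at most $C\,w^{-(|Y|-1)}b_{n+|Y|-1}$. Summing over the caps gives
\[
\eta_n^*\le C\,(b_n+\dots+b_{n+g-1}).
\]
Together with~\eqref{eq:lean}, this proves the first inequality.

The same argument applies to pieces with a root. The root is not plain, so it is never removed with a petal. After capping, it is the first root of $H$ and the anchor is the second. This proves the second inequality.
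\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem~\ref{te:key}]
For $1\le t\le t_0$ put
\[
F_N(t)=\sum_{n\le N}(n+1)^2b_nt^n .
\]
Let $n_0$ be an integer with $\delta n_0\ge g+2$, and let $N>n_0$. The constants $C_1,C_2$ below do not depend on $n_0$, $N$ or $t$.

For $n_0<n\le N$, the indices in~\eqref{eq:split} satisfy $\delta n_0\le i,j\le N-g-2$ and $n+1\le(j+1)/\delta$. Lemma~\ref{le:cap} with $s=2$ therefore gives
\begin{equation}\label{eq:boot}
F_N(t)\le F_{n_0}(t)+C_1F_{N-1}(t)\sum_{\delta n_0\le i\le N-g-2}\xi_it^i .
\end{equation}

First take $t=1$. Lemma~\ref{le:cap} with $s=0$ and the hypothesis $\sum_n c_n<\infty$ give $\sum_i\xi_i<\infty$. So for large enough $n_0$ we have $F_N(1)\le F_{n_0}(1)+\frac12F_{N-1}(1)$ for all $N>n_0$. Hence
\[
F:=\sum_{n\ge0}(n+1)^2b_n<\infty .
\]
We may assume that $F>0$.

Now let $t\in[1,t_0]$, and let $n_0\ge(g+2)/\delta$ be arbitrary again. Lemma~\ref{le:cap} with $s=1$, followed by~\eqref{eq:unroot}, gives
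\[
\sum_{\delta n_0\le i\le N-g-2}\xi_it^i
\le\frac1{\delta n_0}\sum_{i\le N-g-2}(i+1)\xi_it^i
\le\frac{C}{n_0}\sum_{j\le N-2}(j+1)c_jt^j
\le\frac{C}{n_0}F_{N-1}(t).
\]
Inserting this into~\eqref{eq:boot} yields
\[
F_N(t)\le F_{n_0}(t)+\frac{C_2}{n_0}F_{N-1}(t)^2\qquad\text{for }N>n_0.
\]
Choose $n_0$ so that also $n_0\ge9C_2F$. As $F_{n_0}$ is a polynomial with $F_{n_0}(1)\le F$, there is a $t\in(1,t_0]$ with $F_{n_0}(t)\le2F$. By induction, $F_N(t)\le3F$ for all $N\ge n_0$. Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Let $\cG$ be admissible. Its class $\cB$ of blocks is finite-state and has bounded rank-width, and $\sigma,\rho>0$.

\emph{The labelled case.} Differentiating~\eqref{eq:L} gives $L'(z)\ge L(z)B''(L(z))L'(z)$ for $0<z<\sigma$. By monotone convergence, $w:=L(\sigma)$ satisfies $wB''(w)\le1$. With the weights (L) we have
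\[
\sum_nc_n=B''(w)<\infty\qquad\text{and}\qquad\sum_nb_nt^n=B'(tw).
\]
By Theorem~\ref{te:key}, the radius of convergence of $B$ exceeds $w$.

\emph{The unlabelled case.} Differentiating~\eqref{eq:A} and dropping non-negative terms gives
\[
A'(z)\ge A(z)D'(z)\ge A(z)A'(z)\,Z_{\cB''}\bigl(A(z),A(z^2),\ldots\bigr)\qquad\text{for }0<z<\rho .
\]
Hence $Z_{\cB''}(A(\rho),A(\rho^2),\ldots)\le1/A(\rho)$.

We use the weights (U). The colours are the unlabelled rooted connected graphs $T$ in $\cG$, with weights $\rho^{|T|}$. The plain colour is the single vertex, with weight $\rho<1$. The $i$-th powers of the weights sum to $A(\rho^i)<\infty$. By P\'olya's theorem~\cite{BLL},
\[
\sum_nc_n=Z_{\cB''}\bigl(A(\rho),A(\rho^2),\ldots\bigr)\qquad\text{and}\qquad
\sum_nb_nt^n=Z_{\cB'}\bigl(tA(\rho),t^2A(\rho^2),\ldots\bigr).
\]
By Theorem~\ref{te:key}, the second sum is finite for some $t>1$. An unrooted coloured block is determined by any one of its rootings together with the colour of the root. Therefore
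\[
Z_{\cB}\bigl(tA(\rho),t^2A(\rho^2),\ldots\bigr)\le tA(\rho)\sum_nb_nt^n<\infty .
\]

We claim that for small $\epsilon>0$ and $\rho_1=\rho+\epsilon$,
\begin{equation}\label{eq:compare}
A(\rho)+\epsilon\le tA(\rho)\qquad\text{and}\qquad A(\rho_1^i)\le t^iA(\rho^i)\quad\text{for all }i\ge2.
\end{equation}
The first inequality is clear. For the second, we may assume that $\rho_1^2<\rho$ and $\rho_1\le t^{1/2}\rho$. The function $A(z)/z$ is increasing and at least one. So for $i\ge2$,
\[
A(\rho_1^i)\le\frac{A(\rho)}{\rho}\rho_1^i\le\frac{A(\rho)}{\rho}\,t^{i/2}A(\rho^i).
\]
This suffices for all $i\ge i_0$, where $i_0$ does not depend on $\epsilon$. The finitely many $i$ with $2\le i<i_0$ are handled by continuity of $A$ at $\rho^i<\rho$.

By~\eqref{eq:compare}, the cycle index sums in~\eqref{eq:U1} and~\eqref{eq:U2} are finite. Finally, $D$ has no constant term and $D(\rho)<\infty$ by~\eqref{eq:A}. Hence $D(\rho_1^i)\le\rho_1^iD(\rho)/\rho$ for $i\ge2$, and the remaining sum in~\eqref{eq:U1} converges because $\rho_1<1$.
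\end{proof}

Theorems~\ref{te:scaling}, \ref{te:local} and~\ref{te:count} now follow from Lemmas~\ref{le:lab} and~\ref{le:unl}.

\begin{proof}[Proof of Theorem~\ref{te:vm}]
For each circle graph $H$, every graph of sufficiently large rank-width has a vertex-minor isomorphic to $H$ \cite{GKMW}. So (1) implies (2).

Suppose that $\cG$ has rank-width at most $k$. Deleting a vertex lowers the rank-width by at most one, so the minimal excluded vertex-minors of $\cG$ have rank-width at most $k+1$. Graphs of bounded rank-width are well-quasi-ordered by the vertex-minor relation~\cite{Oum08a}, so there are finitely many of them. By~\cite{CO}, $\cG$ is CMSO-definable and hence admissible. Theorem~\ref{te:main} gives (3) and (4).

Finally, suppose that $\cG$ contains all circle graphs. On a circle of length $2m+2$, draw the chords of an arbitrary pairing of the points $1,\ldots,2m$. For $1\le i\le2m$ add a chord $e_i$ from $i-0.6$ to $i+0.6$. The resulting circle graph is connected and has $3m$ vertices. The chords $e_1,\ldots,e_{2m}$ induce a path, and the neighbours of a chord $\{i,j\}$ on this path are $e_i$ and $e_j$. So the vertex set of the path and its direction determine the pairing and the role of every vertex. It follows that
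\[
u_{3m}\ge\frac{\ell_{3m}}{(3m)!}\ge\frac{(2m-1)!!}{2^{3m+1}} .
\]
Thus $\sigma=\rho=0$, and both (3) and (4) fail.
\end{proof}

Neither the width hypothesis nor the finite-state hypothesis can be dropped from Theorem~\ref{te:main}. Planar graphs are block-stable and CMSO-definable, but their labelled counting exponent is $-7/2$ \cite{GN}. For the other hypothesis, take as blocks $K_2$ and, for each $n\ge n_0$, exactly $\lfloor2^n/n^4\rfloor$ isomorphism types of triangulated $n$-gons. This class has bounded rank-width. Each triangulated $n$-gon has at most $2n$ automorphisms, so $B$ has radius of convergence $1/2$, and $B''(1/2)<2$ if $n_0$ is large. By~\eqref{eq:L}, the implicit function theorem and Pringsheim's theorem, labelled subcriticality would require $wB''(w)=1$ for some $w<1/2$, which is impossible.

\end{document}
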